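\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\h}{\widehat{h}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hen}{h_{\mathrm{en}}}
\newcommand{\berkP}{\mathbb{P}^{1,an}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Small Points of Rational Maps and Spherical Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational map of degree $d \geq 2$ over a number field $K$ with at most $s$ bad places, archimedean places included. Yap proved that only $O_d(s \log s)$ points of $\bb{P}^1(K)$ have canonical height below $c_d s^{-1} h_{\rat_d}(\langle f \rangle)$. We replace $s^{-1}$ by $s^{-2/3}$ with a count of $O_d(s \log^{3/2} s)$, and by $s^{-1/2}$ with a count of $O_d(s^{3/2} \log s)$. Keeping the count $O_d(s \log s)$, we gain a factor of about $s^{1/\log\log s}$ in the height. Our constants are effective. We also bound the number of $K$-rational preperiodic points by an absolute constant times $ds(1 + \log s/\log d)$, which is optimal in $d$. The proof uses a Crofton formula for the Arakelov--Green function to turn a set of small points into a spherical code in dimension $s$.
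\end{abstract}

\maketitle

\section{Introduction}
Let $f: \bb{P}^1 \to \bb{P}^1$ be a rational map of degree $d \geq 2$ over a number field $K$, with canonical height $\h_f$. A theorem of Baker \cite{Bak06} says that an extension of $K$ of degree $D$ contains $O_f(D \log 2D)$ points with $\h_f(x) \leq A/D$, where $A > 0$ depends on $f$. Yap \cite{Yap25} made this uniform in $f$. Call a place of $K$ \emph{bad} if it is archimedean or if $f$ does not have potentially good reduction there. If there are at most $s$ bad places, his bound reads
\begin{equation} \label{eq: Yap}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{c_1}{s} h_{\rat_d}(\langle f \rangle) \right\} \leq c_2 s \log (2s).
\end{equation}
Here $h_{\rat_d}$ is a fixed ample height on the moduli space $\rat_d$ of conjugacy classes, and $c_1, c_2 > 0$ depend ineffectively on $d$.

We enlarge the range of heights in \eqref{eq: Yap} by a power of $s$, and we make the dependence on $d$ explicit. The size of $f$ will be measured by an \emph{energy height} $\hen(f)$, see Definition \ref{EnergyHeight}. It depends only on the conjugacy class of $f$ over $\overline{\bb{Q}}$, and by Proposition \ref{HeightComparison},
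\begin{equation} \label{eq: IntroComparison}
\hen(f) \geq c_d \max\{1, h_{\rat_d}(\langle f \rangle)\}
\end{equation}
with $c_d > 0$ computable from $d$ and the choice of $h_{\rat_d}$. Throughout we put
$$\Lambda = d \left( 1 + \frac{\log s}{\log d} \right).$$
For fixed $d$, this has the order of $\log(2s)$.

\begin{theorem} \label{Main1}
There are effective absolute constants $c, C > 0$ with the following property. Let $f$ be a rational map of degree $d \geq 2$ over a number field $K$, with at most $s$ bad places. Then
\begin{equation} \label{eq: Main1a}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{c}{s^{2/3}} \hen(f) \right\} \leq C s \Lambda^{3/2}.
\end{equation}
More generally, for every odd integer $q \geq 3$,
\begin{equation} \label{eq: Main1b}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{c\, s^{1/q}}{s} \hen(f) \right\} \leq C s \Lambda^{q/(q-1)},
\end{equation}
and consequently
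\begin{equation} \label{eq: Main1c}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{c\, s^{1/(3 + \log \Lambda)}}{s} \hen(f) \right\} \leq C s \Lambda.
\end{equation}
\end{theorem}

For fixed $d$, inequality \eqref{eq: Main1c} has the same count as \eqref{eq: Yap}, and its height cutoff is larger by a factor $s^{(1+o(1))/\log\log s}$. Inequality \eqref{eq: Main1a} gains a factor $s^{1/3}$ in the height and loses $(\log 2s)^{1/2}$ in the count. Over an extension of degree $D$ there are at most $Ds$ bad places, so Baker's cutoff $A/D$ becomes $A/D^{2/3}$, with $O_f(D \log^{3/2} 2D)$ points.

The next theorem covers all remaining heights up to a fixed multiple of $\hen(f)$.

\begin{theorem} \label{Main2}
In the setting of Theorem \ref{Main1}, for every integer $1 \leq k \leq s$,
\begin{equation} \label{eq: Main2a}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq c \sqrt{k/s} \; \hen(f) \right\} \leq C \Lambda \sqrt{s/k} \binom{s+k}{k}.
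\end{equation}
Moreover,
\begin{equation} \label{eq: Main2b}
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq c\, \hen(f) \right\} \leq C (d + 5^s).
\end{equation}
\end{theorem}

Taking $k = 1$ gives $O_d(s^{3/2} \log 2s)$ points of height at most $c s^{-1/2} \hen(f)$. By comparison, running the pigeonhole argument of \cite{Yap25} at several places at once would give counts of size $\exp(O(s^{1/3}))$ and $\exp(O(s^{1/2}))$ at the cutoffs $s^{-2/3}$ and $s^{-1/2}$.

\begin{theorem} \label{Main3}
In the setting of Theorem \ref{Main1}, the map $f$ has at most $C \min\{s\Lambda, d + 5^s\}$ preperiodic points in $\bb{P}^1(K)$. Every other point $x \in \bb{P}^1(K)$ satisfies
$$\h_f(x) \geq (ds)^{-Cds}\, \hen(f).$$
\end{theorem}

For polynomials, Benedetto \cite{Ben07} bounded the number of preperiodic points by $O(s \log s)$, with a constant of order $d^2/\log d$ for large $s$. Our constant has order $d/\log d$ and holds for all rational maps. The bound of Canci--Troncoso--Vishkautsan \cite{CTV19} for rational maps is quadratic in $d$ and exponential in $s$. Linear growth in $d$ cannot be improved: over $\bb{Q}$, the polynomial $z(z-1) \cdots (z-d+1)$ has $s = 1$ and at least $d+1$ preperiodic points. The second assertion of Theorem \ref{Main3} is an effective form of \cite[Theorem 1.2]{Yap25}. For polynomials, an effective bound of this kind is due to Looper \cite{Loo19}.

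These results fall short of what is expected. The conjectures of Morton--Silverman \cite{MS94} and Silverman \cite[Conjecture 4.98]{Sil07} predict a cutoff and a count that involve only $d$ and $[K:\bb{Q}]$ in place of $s$. We do not prove this, and for fixed $d$ we do not lower the order $s \log s$ of the count. Among bounds in terms of $d$ and $s$ alone, the map $z^2$ over cyclotomic fields shows that one cannot go below $s \log\log s$. The exponents $2/3$ and $1/2$ are where spherical codes stop having linear and polynomial size, as one sees from the codes of Sidel'nikov \cite{Sid71} and from random codes. We do not claim that they are optimal for rational maps. For recent progress on uniform boundedness in special families and in geometric settings, see \cite{Zha26, JX26}.

We now describe the proof. As in \cite{Bak06, Yap25}, the only global input is the identity
\begin{equation} \label{eq: GlobalSum}
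\sum_{v \in M_K} N_v\, g_{f,v}(x,y) = \h_f(x) + \h_f(y)
\end{equation}
for distinct $x, y \in \bb{P}^1(K)$, where $g_{f,v}$ is the Arakelov--Green function. Baker and Yap extract a positive contribution to the left side from a single place. That place may carry only a fraction $1/s$ of the height of $f$, which is the source of the cutoff in \eqref{eq: Yap}. We use all bad places together.

There is a natural measure $\lambda$ on the set of discs in the projective line for which
$$g_{f,v}(x,y) = \int (\one_D(x) - \mu(D)) (\one_D(y) - \mu(D)) \, d\lambda(D),$$
where $\mu$ is the equilibrium measure. After a truncation, \eqref{eq: GlobalSum} therefore attaches to the small points a family of vectors in a Hilbert space whose inner products have a small upper bound. Proposition \ref{Truncation} controls the truncation and takes the place of Baker's lower bound for sums of Green functions. Proposition \ref{TestFunction} finds, at each bad place, one direction in which a fixed proportion of the vectors are large. It takes the place of \cite[Theorem 1.3]{Yap25} and needs no degeneration argument, which is why our constants are effective. Projecting to these directions gives unit vectors in $\bb{R}^s$ whose Gram matrix is dominated by a matrix with small or negative off-diagonal entries. Two bounds for spherical codes extend to such configurations.

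Several ingredients are borrowed. Regularizing points by means of the modulus of continuity of the potential is the method of Favre--Rivera-Letelier \cite{FRL06}. For ordinary spherical codes, the trace argument in Proposition \ref{Code1} with $q = 3$ is, to our knowledge, due to Balla, in his work on a conjecture of Tiet\"av\"ainen. Proposition \ref{Code2} adapts the linear programming method of \cite{DGS77, KL78}, in the spectral form of Barg--Nogin \cite{BN06}. Helfgott--Venkatesh \cite{HV06} earlier combined local heights with sphere packing bounds to count integral points on elliptic curves.

\section{Heights and Energies}
We write $A \ll B$ or $A = O(B)$ for an inequality with an effective absolute constant. In particular, such constants never depend on $d$.

\subsection{Arakelov--Green Functions}
For $v \in M_K$, let $|\cdot|_v$ extend one of the usual absolute values of $\bb{Q}$, and let $N_v = [K_v:\bb{Q}_v]/[K:\bb{Q}] \leq 1$. Let $\bb{C}_v$ be the completion of an algebraic closure of $K_v$. We fix $v$ for now and mostly omit it from the notation.

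Let $\berkP$ be the Berkovich projective line over $\bb{C}_v$. It is the Riemann sphere if $v$ is archimedean. Points of $\bb{P}^1(\bb{C}_v)$ are called classical. Give $\bb{C}_v^2$ the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. The chordal distance between classical points with lifts $\tilde{x}, \tilde{y}$ is
$$[x,y] = \frac{|\tilde{x} \wedge \tilde{y}|}{\|\tilde{x}\| \|\tilde{y}\|} \leq 1.$$
For non-archimedean $v$, it extends to $\berkP$ as the Hsia kernel relative to the Gauss point. Thus $-\log [x,y]$ is the length of the common part of the paths from the Gauss point to $x$ and to $y$.

Let $f$ be a rational map of degree $d \geq 2$ over $\bb{C}_v$, with homogeneous lift $F$. Put $\Ht_F = \lim d^{-n} \log \|F^n\|$ and
$$g_f(x,y) = -\log |\tilde{x} \wedge \tilde{y}| + \Ht_F(\tilde{x}) + \Ht_F(\tilde{y}) - \frac{\log |\Res(F)|}{d(d-1)}.$$
For $f$ defined over $K$, the product formula gives \eqref{eq: GlobalSum}. Let $\mu$ be the equilibrium measure of $f$ on $\berkP$. Its potential and energy are
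$$u(x) = \int -\log [x,y] \, d\mu(y) \geq 0, \qquad I(f) = \int u \, d\mu.$$
We use the following standard facts; see \cite{DeM03, BR06} and \cite[Chapter 10]{BR10}. The measure $\mu$ is an $f$-invariant probability measure, and $u$ is continuous. There is a constant $a_F$ such that
\begin{equation} \label{eq: Potential}
\Ht_F(\tilde{x}) = \log \|\tilde{x}\| - u(x) + a_F.
\end{equation}
The resultant term normalizes $g_f$ to have integral zero against $\mu \otimes \mu$, that is,
\begin{equation} \label{eq: Green}
g_f(x,y) = -\log [x,y] - u(x) - u(y) + I(f).
\end{equation}
Finally, for $\vphi \in \PGL_2(\bb{C}_v)$, the conjugate $f^{\vphi} = \vphi \circ f \circ \vphi^{-1}$ has equilibrium measure $\vphi_* \mu$, and $g_{f^{\vphi}}(\vphi(x), \vphi(y)) = g_f(x,y)$.

\begin{definition} \label{EnergyHeight}
The minimal energy of $f$ at $v$ is $E_v(f) = \inf_{\vphi \in \PGL_2(\bb{C}_v)} I(f^{\vphi})$. For $f$ defined over $K$, the energy height is
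$$\hen(f) = \sum_{v \in M_K} N_v E_v(f).$$
\end{definition}

The equilibrium measure of a map with good reduction is the Dirac mass at the Gauss point, which has energy $0$. Hence only bad places contribute to $\hen(f)$. For non-archimedean $v$, the number $E_v(f)$ is the infimum of $g_f$ on the diagonal of $\berkP$, a quantity studied in \cite{Bak09, JW16}.

\subsection{A Measure on Discs}
Suppose first that $v$ is archimedean. Identify $\bb{P}^1(\bb{C})$ with the unit sphere, so that points at angle $\theta$ have chordal distance $\sin(\theta/2)$. Let $\sigma_0$ be the rotation invariant probability measure. A \emph{disc} is a closed spherical cap $D$ with center $z$ and angular radius $0 < \theta < \pi/2$. Its chordal diameter is $\diam D = \sin \theta$. We put
$$d\lambda = \frac{4 \, d\sigma_0(z) \, d\theta}{\sin^3 \theta}.$$

If $v$ is non-archimedean, a \emph{disc} is a set $D = \{ y \in \berkP \mid [z,y] \leq r \}$ with $z$ classical and $0 < r < 1$. Then $\diam D = r$, and the classical points are dense in $D$. There are countably many discs of each diameter, and we put
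$$\int \Phi \, d\lambda = \int_0^1 \sum_{\diam D = r} \Phi(D) \, \frac{dr}{r}.$$
In both cases $\lambda$ is a $\sigma$-finite measure on the set $\mathcal{D}_v$ of discs.

\begin{proposition} \label{Discs}
The following statements hold.
\begin{enumerate}
\item For $x, y \in \berkP$, we have $\lambda\{D \mid x, y \in D\} = -\log [x,y]$.
\item For $x \in \berkP$ and $0 < r \leq r' \leq 1/2$, we have
$$\lambda\{D \ni x \mid r \leq \diam D \leq r'\} \leq 2 \log (r'/r).$$
For $0 < r \leq 1$, we have $\lambda\{D \ni x \mid \diam D \geq r\} \leq 3 + 2 \log(1/r)$.
\item For almost every $D$, the boundary $\partial D$ splits $\berkP$ into two components and is null for a given finite measure. As a measure on these boundaries, $\lambda$ is invariant under $\PGL_2(\bb{C}_v)$.
\item For classical $x$ and $0 < r \leq 1/2$, there is a probability measure $\sigma_{x,r}$ on the ball $\{w \mid [x,w] \leq r\}$ such that for all $y \in \berkP$,
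$$\int -\log [w,y] \, d\sigma_{x,r}(w) \leq -\log \max\{r, [x,y]\} + r^2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be non-archimedean. The map $D \mapsto \partial D$ identifies $\lambda$ with the length measure on the Berkovich tree. The discs containing $x$ correspond to the points on the path from the Gauss point to $x$, which gives (1) and (2). Almost every point of the tree has type III, a finite measure has countably many atoms, and $\PGL_2(\bb{C}_v)$ acts by isometries. This gives (3). For (4), take the Dirac mass at the boundary point $\zeta$ of the ball, for which $[\zeta, y] = \max\{r, [x,y]\}$.

Let $v$ be archimedean, and view the sphere as the boundary of hyperbolic $3$-space with center $o$. Circles correspond to hyperbolic planes, and $\lambda$ is the invariant measure on planes. Together with Fubini's theorem, this gives (3). By Crofton's formula \cite{Rob98}, the measure of the set of planes separating two points is a constant times their hyperbolic distance $\delta$. The constant is $1$ in our normalization, as one checks on a short segment starting at $o$. Let $x_t, y_t$ be the points at distance $t$ from $o$ in the directions of $x, y$. The planes separating $o$ from both $x_t$ and $y_t$ have measure
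$$\tfrac{1}{2} \big( \delta(o,x_t) + \delta(o,y_t) - \delta(x_t,y_t) \big).$$
By the hyperbolic law of cosines, this tends to $-\log [x,y]$ as $t \to \infty$. Monotone convergence gives (1).

The discs containing $x$ have density $2/((1 + \cos\theta) \sin\theta)$ with respect to $d\theta$. Its integral over $[\pi/6, \pi/2]$ is less than $3$, and on $(0, \pi/6]$ it is at most $2 \cot \theta$. This gives (2). For (4), rotate so that $x = 0$, and take the uniform measure on the circle $|w| = R$, where $R/\sqrt{1+R^2} = r$. By Jensen's formula the integral equals
$$-\log \max\{r, [0,y]\} + \tfrac{1}{2} \log (1 + \min\{R, |y|\}^2).$$
The last term is at most $-\frac{1}{2} \log(1 - r^2) \leq r^2$.
\end{proof}

By Proposition \ref{Discs}(1) and Fubini's theorem, any two probability measures $\sigma, \sigma'$ satisfy
\begin{equation} \label{eq: MutualEnergy}
\iint -\log [x,y] \, d\sigma(x) \, d\sigma'(y) = \int \sigma(D) \sigma'(D) \, d\lambda.
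\end{equation}
In particular $u(x) = \int \one_D(x) \mu(D) \, d\lambda$ and $I(f) = \int \mu(D)^2 \, d\lambda$. So for distinct classical points, \eqref{eq: Green} becomes
\begin{equation} \label{eq: Crofton}
g_f(x,y) = \int (\one_D(x) - \mu(D)) (\one_D(y) - \mu(D)) \, d\lambda.
\end{equation}

For archimedean $v$, the potential of $\sigma_0$ is the constant $1/2$. Applying the Cauchy--Schwarz inequality to \eqref{eq: MutualEnergy} for $\mu$ and $\sigma_0$, we recover the known bound $I(f) \geq 1/2$ (see \cite{FPP17}). Hence
\begin{equation} \label{eq: Half}
E_v(f) \geq 1/2 \text{ for archimedean } v, \qquad \hen(f) \geq 1/2.
\end{equation}

\section{Local Estimates}
We keep the place $v$ fixed and write $I = I(f)$ and $U = \max u$. Scale $F$ so that $\sup_{\|z\| = 1} \|F(z)\| = 1$, and let
$$\ell(x) = d \log \|\tilde{x}\| - \log \|F(\tilde{x})\|.$$
This function extends continuously to $\berkP$ and has infimum $0$. From \eqref{eq: Potential} and $\Ht_F \circ F = d \Ht_F$, we get
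\begin{equation} \label{eq: Cocycle}
\ell = d u - u \circ f + b, \qquad b = -(d-1) a_F.
\end{equation}
Since $\inf \ell = 0$ and $0 \leq u \leq U$, it follows that
\begin{equation} \label{eq: EllBound}
b \leq U, \qquad 0 \leq \ell \leq d u + U.
\end{equation}

It is enough to prove the upper bounds in Propositions \ref{SupBound} and \ref{Truncation} with $I + 1$ in place of $I$. For archimedean $v$ this is because $I \geq 1/2$. For non-archimedean $v$, the arguments apply equally to the absolute value $|\cdot|^t$ for any $t > 0$. This change preserves the discs and multiplies $u$, $I$ and $\lambda$ by $t$. We may then divide by $t$ and let $t \to \infty$.

\subsection{The Size of the Potential}

\begin{proposition} \label{Lipschitz}
Let $x, y$ be classical and let $t = 4d \, e^{\ell(x)} [x,y]$. Then $[f(x), f(y)] \leq t$. If $t \leq 1/2$, then also $|\ell(x) - \ell(y)| \leq 2t$.
\end{proposition}

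\begin{proof}
Choose lifts of norm $1$ with $\|\tilde{x} - \tilde{y}\| \leq \sqrt{2}\, [x,y]$. If $v$ is non-archimedean, then $F$ has integral coefficients and is $1$-Lipschitz on the unit ball. If $v$ is archimedean, then $\|F\| \leq e$ on the ball of radius $1 + 1/d$, so $F$ is $ed$-Lipschitz on the unit ball by Cauchy's estimate. As $e \sqrt{2} < 4$, in both cases
$$\|F(\tilde{x}) - F(\tilde{y})\| \leq 4d\, [x,y] = t \|F(\tilde{x})\|.$$
The first claim follows from $F(\tilde{x}) \wedge F(\tilde{y}) = (F(\tilde{x}) - F(\tilde{y})) \wedge F(\tilde{y})$. The second follows from $|\log(1 \pm t)| \leq 2t$.
\end{proof}

\begin{proposition} \label{SupBound}
We have $U \ll dI$. In particular, $g_f \geq 0$ if $E_v(f) = 0$.
\end{proposition}

\begin{proof}
To prove $U \ll d(I+1)$, we may assume $U \geq 8$. Choose a classical point $x$ with $u(x) \geq U - 1$, and put $r = e^{-\ell(x)}/(8d)$. If $y$ is classical and $[x,y] \leq r$, then $\ell(y) \geq \ell(x) - 1$ by Proposition \ref{Lipschitz}. By \eqref{eq: Cocycle} we get $d u(y) \geq d u(x) - U - 1$, and so $u(y) \geq U/2 - 2 \geq U/4$. By continuity this holds on the support of $\sigma = \sigma_{x,r}$.

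By Proposition \ref{Discs}(4) and \eqref{eq: EllBound}, the energy of $\sigma$ is at most $\log(1/r) + 1 \ll dU$. Now \eqref{eq: MutualEnergy} and the Cauchy--Schwarz inequality give
$$\frac{U^2}{16} \leq \left( \int \mu(D) \sigma(D) \, d\lambda \right)^2 \ll I \cdot dU.$$
This proves the first claim. For the second, \eqref{eq: Green} gives $g_f \geq -2U \geq -O(dI)$, and we apply this to conjugates of $f$ whose energy tends to $0$.
\end{proof}

\begin{proposition} \label{HeightComparison}
We have $-\log |\Res(F)| \ll d^2 I$. Moreover, \eqref{eq: IntroComparison} holds for every rational map of degree $d$ over a number field.
\end{proposition}

\begin{proof}
Comparing \eqref{eq: Potential} and \eqref{eq: Green} with the definition of $g_f$, we find that $I = 2a_F - \log |\Res(F)|/(d(d-1))$. Therefore
$$-\log |\Res(F)| = d(d-1) I + 2db \leq d^2 I + 2dU \ll d^2 I.$$

The variety $\rat_d$ is affine \cite{Sil98}. Fix a closed embedding into an affine space over $\bb{Q}$. After scaling, its coordinates are conjugation invariant functions $P_j(F)/\Res(F)^m$, where the $P_j$ are integer polynomials in the coefficients of $F$. With our normalization, these coefficients are bounded by $1$ if $v$ is non-archimedean, and by $2^{d/2}$ otherwise. Using $I \geq 1/2$ in the archimedean case, we obtain
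$$\log^+ \max_j |P_j(F)/\Res(F)^m| \leq C_d I$$
with $C_d$ independent of $v$. The left side is unchanged by conjugation, so we may replace $I$ by $E_v(f)$. Summing over $v$ bounds the height of $\langle f \rangle$ in this embedding by $C_d \hen(f)$. Any morphism from $\rat_d$ to a projective space is given by polynomials on each of finitely many open sets. So $h_{\rat_d}$ is bounded above by a linear function of this height, and we conclude by \eqref{eq: Half}.
\end{proof}

\subsection{Discs Containing Few Points}
The next estimate will let us ignore the discs that contain only a small proportion of a given finite set.

\begin{proposition} \label{Truncation}
Let $\nu$ be a probability measure supported on finitely many classical points, and let $0 < \tau \leq 1/2$. Then
$$\int \mu(D) \min\{\nu(D), \tau\} \, d\lambda \ll \tau d \big(1 + \log_d (1/\tau)\big) I.$$
\end{proposition}

\begin{proof}
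Let $n = \lceil \log_d(1/\tau) \rceil \geq 1$ and $\theta = d^{-n} \leq \tau$. Define a continuous function on $\berkP$ by
$$\rho(x) = \theta \prod_{i=0}^{n-1} \frac{e^{-\ell(f^i(x))}}{4d}.$$
Suppose that $x, y$ are classical and $[x,y] \leq \rho(x)$. Applying Proposition \ref{Lipschitz} repeatedly, we get $4d \, e^{\ell(f^i(x))} [f^i(x), f^i(y)] \leq \theta$ for $0 \leq i < n$. Hence $|\ell(f^i(x)) - \ell(f^i(y))| \leq 2\theta$ for these $i$. Iterating \eqref{eq: Cocycle} gives
$$u = \sum_{i=0}^{n-1} d^{-i-1} (\ell \circ f^i - b) + d^{-n} u \circ f^n.$$
Since $2n\theta \leq 1$, we conclude that
\begin{equation} \label{eq: SlowVariation}
\rho(y) \geq \rho(x)/e, \qquad |u(x) - u(y)| \leq (U+2) \theta.
\end{equation}
By continuity, the second inequality holds for all $y$ in the support of $\sigma_{x,\rho(x)}$. Integrating Proposition \ref{Discs}(4) against $\mu$ therefore yields
\begin{equation} \label{eq: Jensen}
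\int \log^+ \frac{\rho(x)}{[x,y]} \, d\mu(y) \leq u(x) - \int u \, d\sigma_{x,\rho(x)} + \rho(x)^2 \leq (U+3) \theta.
\end{equation}

Call a disc $D$ \emph{narrow} if $\diam D \leq \rho(x)$ for every classical $x \in D$, and \emph{wide} otherwise. A narrow disc that contains a classical point $x$ and a point $y$ has $[x,y] \leq \diam D \leq \rho(x)$. So Fubini's theorem, Proposition \ref{Discs}(2) and \eqref{eq: Jensen} give
$$\int_{\text{narrow}} \one_D(x) \mu(D) \, d\lambda \leq 2(U+3)\theta.$$
Averaging over $x$ with respect to $\nu$ and using Proposition \ref{SupBound}, we get
\begin{equation} \label{eq: Narrow}
\int_{\text{narrow}} \mu(D) \nu(D) \, d\lambda \ll \tau d (I+1).
\end{equation}

Now let $D$ be wide, so that $\diam D > \rho(x)$ for some classical $x \in D$. We claim that $\diam D \geq \rho(y)/e$ for every $y \in D$. By density we may assume that $y$ is classical, and we may also assume that $\diam D \leq \rho(y)$. Then $[x,y] \leq \rho(y)$, and \eqref{eq: SlowVariation} with $x$ and $y$ exchanged gives $\rho(x) \geq \rho(y)/e$. This proves the claim. By Proposition \ref{Discs}(2) and the invariance of $\mu$,
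$$\int_{\text{wide}} \mu(D) \, d\lambda \leq \int \left( 5 + 2 \log \frac{1}{\rho(y)} \right) d\mu(y) \ll n \left( \log d + \int \ell \, d\mu \right).$$
By \eqref{eq: EllBound} and Proposition \ref{SupBound}, we have $\int \ell \, d\mu \leq dI + U \ll dI$. So the wide discs contribute $O(\tau n d (I+1))$ to the integral in the statement. Together with \eqref{eq: Narrow}, this finishes the proof.
\end{proof}

\subsection{A Test Function}
For a finite set $Y'$ of at least two classical points, define a function on discs by
$$\psi_{Y'}(D) = \begin{cases} 1 - \mu(D) & \text{if } Y' \subseteq D, \\ -\mu(D) & \text{if } Y' \cap D = \emptyset, \\ 0 & \text{otherwise.} \end{cases}$$
It lies in $L^2(\lambda)$, because the discs containing $Y'$ have finite measure.

\begin{proposition} \label{TestFunction}
Every finite set $Y \subseteq \bb{P}^1(\bb{C}_v)$ with $|Y| > 100$ has a subset $Y'$ such that
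$$|Y'| \geq \frac{|Y|}{100}, \qquad \int \psi_{Y'}^2 \, d\lambda \gg E_v(f).$$
\end{proposition}

\begin{proof}
The formula for $\psi_{Y'}(D)^2$ is unchanged when $D$ is replaced by its complement. By Proposition \ref{Discs}(3), the integral is therefore unchanged when $(f, Y')$ is replaced by $(f^{\vphi}, \vphi(Y'))$. So we are free to change coordinates, and $I \geq E_v(f)$ holds in any coordinate. We will find two subsets $Y_1, Y_2$ of the required size with $\int (\psi_{Y_1}^2 + \psi_{Y_2}^2) \, d\lambda \gg E_v(f)$. One of them can then serve as $Y'$.

Let $v$ be non-archimedean. The convex hull of $Y$ is a finite tree with set of leaves $Y$. It has a branch point at which each direction contains at most half of the leaves. This point has type II, and we move it to the Gauss point. Each residue class now contains at most half of $Y$. So we can divide the residue classes into two groups, giving $Y = Y_1 \sqcup Y_2$ with $|Y_i| \geq |Y|/3$. A disc lies in one residue class and thus misses $Y_1$ or $Y_2$. Hence $\psi_{Y_1}(D)^2 + \psi_{Y_2}(D)^2 \geq \mu(D)^2$ for all $D$, and the integral is at least $I$.

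Let $v$ be archimedean, and assume $Y \subseteq \bb{C}$. Among the closed Euclidean discs containing at least $|Y|/100$ points of $Y$, take one of least radius. The radius is positive, and after an affine change of coordinate this disc is $\{|z| \leq 1\}$. The set $\{|z| \leq 2\}$ is covered by $16$ Euclidean discs of radius $1/\sqrt{2}$, so it contains at most $16|Y|/100$ points of $Y$. We take
$$Y_1 = Y \cap \{|z| \leq 1\}, \qquad Y_2 = Y \cap \{|z| > 2\}.$$
These sets are at chordal distance at least $1/\sqrt{10}$. A disc of smaller diameter misses one of them, and the remaining discs have total measure at most an absolute constant $C'$. So the integral is at least $E_v(f) - C'$.

On the other hand, the circles separating $\{|z| \leq 1\}$ from $\{|z| \geq 2\}$ form a fixed set of positive measure. For the corresponding discs,
$$\psi_{Y_1}(D)^2 + \psi_{Y_2}(D)^2 = \mu(D)^2 + (1 - \mu(D))^2 \geq 1/2.$$
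So the integral is also at least an absolute constant $c' > 0$. Finally, we have $\max\{E_v(f) - C', c'\} \gg E_v(f)$.
\end{proof}

\section{From Small Points to Spherical Codes}
For real symmetric matrices, $A \succeq B$ means that $A - B$ is positive semidefinite.

\begin{definition} \label{DominatedCode}
Let $\alpha > 0$ and $\kappa \geq 1$. A dominated $(s, \alpha, \kappa)$-code of size $n$ consists of unit vectors $w_1, \ldots, w_n \in \bb{R}^s$ and a real symmetric $n \times n$ matrix $G$ such that
$$G \succeq (\langle w_i, w_j \rangle)_{i,j}, \qquad G_{ii} \leq \kappa, \qquad G_{ij} \leq \alpha \text{ for } i \neq j.$$
\end{definition}

When $G$ is the Gram matrix itself, this is an ordinary spherical code with inner products at most $\alpha$. For $0 < \eps < 1$, put $\Lambda_{\eps} = d(1 + \log_d(1/\eps))$.

\begin{proposition} \label{Reduction}
There is an effective absolute constant $C_0 \geq 1$ with the following property. Let $f$ have degree $d \geq 2$ and at most $s$ bad places over $K$, and let $0 < \eps \leq 1/200$. Let $X \subseteq \bb{P}^1(K)$ be a finite set of at least $16 \Lambda_{\eps}/\eps$ points, each with $\h_f(x) \leq \eps \hen(f)$. Then there is a dominated
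$$\big(s, \; C_0 \eps, \; C_0 \min\{\Lambda_{\eps}, s\}\big)\text{-code}$$
of size at least $|X|/C_0$.
\end{proposition}

\begin{proof}
Write $H = \hen(f)$ and $S = \{v \mid E_v(f) > 0\}$, so that $|S| \leq s$. For each $v \in S$, choose a coordinate over $\bb{C}_v$ in which the energy of $f$ is at most $2E_v(f)$. Discs and chordal distances at $v$ will refer to this coordinate. Let $\Omega$ be the disjoint union of the spaces $\mathcal{D}_v$ for $v \in S$, and let $\omega$ be the measure on $\Omega$ equal to $N_v \lambda_v/H$ on $\mathcal{D}_v$. Norms and inner products are taken in $L^2(\omega)$.

For $D \in \mathcal{D}_v$ put $m(D) = \mu_v(D)$, so that $\|m\|^2 \leq 2$. By Proposition \ref{SupBound}, we have $g_{f,v} \geq 0$ for $v \notin S$. Hence \eqref{eq: GlobalSum} and \eqref{eq: Crofton} show that for distinct $x, y \in X$,
\begin{equation} \label{eq: Pairs}
\int (\one_D(x) - m(D)) (\one_D(y) - m(D)) \, d\omega \leq 2\eps.
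\end{equation}
Put $\tau = \eps/\Lambda_{\eps} \leq 1/400$. Then $\tau |X| \geq 16$ and $d(1 + \log_d(1/\tau)) \ll \Lambda_{\eps}$.

\medskip
\emph{Step 1: truncation.} In this step we only use that $\tau |X| \geq 8$. Let $\nu$ be the uniform probability measure on $X$, viewed as the function $D \mapsto \nu(D)$ on $\Omega$. Summing Proposition \ref{Truncation} over $S$ gives
\begin{equation} \label{eq: GlobalTruncation}
\int m \min\{\nu, \tau\} \, d\omega \ll \tau \Lambda_{\eps} = \eps.
\end{equation}
Call $D$ \emph{heavy} if $\nu(D) \geq \tau$, and \emph{light} otherwise. A heavy disc contains at least two points of $X$, so the heavy discs have finite measure. For $x \in X$, let $\chi_x$ be the indicator function of the set of heavy discs containing $x$, and put
$$\xi_x = \chi_x - m \in L^2(\omega), \qquad \eta_x = \int_{\text{light}} \one_D(x)\, m(D) \, d\omega.$$
By \eqref{eq: GlobalTruncation}, the mean of $\eta_x$ over $X$ is $O(\eps)$. The integrand in \eqref{eq: Pairs} equals $\xi_x \xi_y$ on heavy discs. On light discs it is at least $\xi_x \xi_y - m \one_D(x) - m \one_D(y)$. Therefore
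\begin{equation} \label{eq: InnerProducts}
\langle \xi_x, \xi_y \rangle \leq 2\eps + \eta_x + \eta_y \qquad (x \neq y).
\end{equation}

Let $A$ be the mean of $\|\xi_x\|^2$ over $X$, and let $\bar{\xi}$ be the mean of $\xi_x$. Summing \eqref{eq: InnerProducts} gives
\begin{equation} \label{eq: MeanVector}
\|\bar{\xi}\|^2 \leq \frac{A}{|X|} + O(\eps).
\end{equation}
On heavy discs we have $\bar{\xi} = \nu - m$ and
$$\nu \leq 2m + \frac{4}{\tau} (\nu - m)^2,$$
because $\nu > 2m$ implies $(\nu - m)^2 \geq \nu^2/4 \geq \tau \nu/4$. Also $\int_{\text{heavy}} m \, d\omega \ll \eps/\tau = \Lambda_{\eps}$ by \eqref{eq: GlobalTruncation}. Since $\xi_x^2 \leq \chi_x + m^2$, we obtain
$$A \leq 2 + \int_{\text{heavy}} \nu \, d\omega \leq O(\Lambda_{\eps}) + \frac{4}{\tau} \|\bar{\xi}\|^2 \leq O(\Lambda_{\eps}) + \frac{4A}{\tau |X|}.$$
As $\tau |X| \geq 8$, this and \eqref{eq: MeanVector} give
\begin{equation} \label{eq: Means}
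A \ll \Lambda_{\eps}, \qquad \|\bar{\xi}\|^2 \ll \eps.
\end{equation}

\medskip
\emph{Step 2: a bound for the norms that is independent of $d$.} Put
$$p(x) = \int \one_D(x)\, m(D) \, d\omega = \eta_x + \langle \xi_x, m \rangle + \|m\|^2.$$
The function $p$ is nonnegative, and its definition does not involve $X$. By \eqref{eq: Means}, its mean over $X$ is $O(1)$. So $p(x) \ll 1$ on at least half of $X$. We replace $X$ by this subset, which still has $\tau |X| \geq 8$, and we carry out Step 1 again for the new set.

Now \eqref{eq: Pairs} gives $\omega\{D \mid x, y \in D\} \leq 2\eps + p(x) + p(y) \ll 1$ for distinct $x, y \in X$. Thus $-\log [x,y]_v \ll H/N_v$ for each $v \in S$. A heavy disc $D \in \mathcal{D}_v$ contains two points of $X$, so $-\log \diam D \ll H/N_v$. Since $H/N_v \geq 1/2$, Proposition \ref{Discs}(2) gives $\int_{\mathcal{D}_v} \chi_x \, d\omega \ll 1$. Summing over $S$, we get $\|\xi_x\|^2 \ll s$ for all $x \in X$.

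By this bound and Markov's inequality, there is a subset $Y \subseteq X$ with $|Y| \geq |X|/2 > 100$ on which
\begin{equation} \label{eq: GoodPoints}
\eta_x \ll \eps, \qquad \|\xi_x\|^2 \ll \min\{\Lambda_{\eps}, s\}.
\end{equation}

\medskip
\emph{Step 3: projection to $s$ dimensions.} For each $v \in S$, apply Proposition \ref{TestFunction} to $Y$, and call the resulting subset $Y_v$. Let $\psi_v$ be the function $\psi_{Y_v}$ on $\mathcal{D}_v$, extended by zero to $\Omega$. The $\psi_v$ are pairwise orthogonal, and $\|\psi_v\|^2 \gg N_v E_v(f)/H$.

A disc containing $Y_v$ has $\nu(D) \geq 1/200$, so it is heavy. It follows that for $x \in Y_v$, the functions $\xi_x$ and $\psi_v$ agree wherever $\psi_v \neq 0$. Hence $\langle \xi_x, \psi_v \rangle = \|\psi_v\|^2$ for $x \in Y_v$. Let $\pi$ be the orthogonal projection onto the span of the $\psi_v$, which we identify with a subspace of $\bb{R}^s$. Then
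$$\|\pi \xi_x\|^2 \geq \sum_{v : \, x \in Y_v} \|\psi_v\|^2 \gg \sum_{v : \, x \in Y_v} \frac{N_v E_v(f)}{H}.$$
The last sum lies in $[0,1]$, and its mean over $Y$ is at least $1/100$. So it is at least $1/200$ on a subset $Z \subseteq Y$ with $|Z| \geq |Y|/200$. In particular $\|\pi \xi_x\| \gg 1$ on $Z$. For $x, y \in Z$, put
$$w_x = \frac{\pi \xi_x}{\|\pi \xi_x\|}, \qquad G_{xy} = \frac{\langle \xi_x, \xi_y \rangle}{\|\pi \xi_x\| \|\pi \xi_y\|}.$$
The difference $G - (\langle w_x, w_y \rangle)$ is the Gram matrix of the vectors $(\xi_x - \pi \xi_x)/\|\pi \xi_x\|$, so it is positive semidefinite. The required bounds on the entries of $G$ follow from \eqref{eq: InnerProducts} and \eqref{eq: GoodPoints}. Finally, $Z$ contains at least $1/800$ of the original set.
\end{proof}

\section{Bounds for Dominated Codes}
In this section we fix a dominated $(s, \alpha, \kappa)$-code of size $n$. We write $T = (\langle w_i, w_j \rangle)$ for its Gram matrix, $\mathrm{Id}$ for the identity matrix and $J$ for the matrix with all entries $1$.

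\begin{proposition} \label{Code1}
Let $q \geq 3$ be odd. If $\alpha \leq \frac{1}{4} s^{-1 + 1/q}$, then $n \leq s (4\kappa)^{q/(q-1)}$.
\end{proposition}

\begin{proof}
We may assume $n \geq s$. The symmetric matrix $B = \alpha J + \kappa\, \mathrm{Id} - G$ has nonnegative entries, so $\tr(B^q) \geq 0$. Write $B = B_+ - B_-$ for its decomposition into positive and negative spectral parts. Let $\|\cdot\|_q$ denote the Schatten norm, that is, the $\ell^q$ norm of the eigenvalues. As $q$ is odd, we get $\|B_-\|_q \leq \|B_+\|_q$. Since $G \succeq 0$, we have $\alpha J + \kappa\, \mathrm{Id} \succeq B$. By the monotonicity of eigenvalues,
$$\|B_-\|_q \leq \|B_+\|_q \leq \|\alpha J + \kappa\, \mathrm{Id}\|_q \leq \alpha n + \kappa n^{1/q}.$$
Let $\Pi$ be the orthogonal projection onto the image of $T$. It has rank at most $s$. By H\"older's inequality for Schatten norms,
\begin{align*}
n = \tr(\Pi T) \leq \tr(\Pi G) &\leq \alpha n + \kappa s + \tr(\Pi B_-) \\
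&\leq \alpha n + \kappa s + s^{1 - 1/q} (\alpha n + \kappa n^{1/q}).
\end{align*}
The two terms involving $\alpha$ add up to at most $n/2$, and $s \leq s^{1-1/q} n^{1/q}$. Thus $n \leq 4 \kappa s^{1 - 1/q} n^{1/q}$, which is the claim.
\end{proof}

\begin{proposition} \label{Code2}
Let $1 \leq k \leq s$ be an integer. If $\alpha \leq \frac{1}{5} \sqrt{k/s}$, then
$$n \leq 5 \kappa \sqrt{s/k} \binom{s+k}{k}.$$
\end{proposition}

\begin{proof}
Let $P_j$ be the Gegenbauer polynomials for the unit sphere in $\bb{R}^{s+2}$, normalized by $P_j(1) = 1$. They satisfy
$$t P_j(t) = \frac{j+s}{2j+s} P_{j+1}(t) + \frac{j}{2j+s} P_{j-1}(t).$$
Moreover, applying $P_j$ entrywise to a Gram matrix of unit vectors in $\bb{R}^{s+2}$, such as $T$, gives a positive semidefinite matrix \cite{DGS77}. Put
$$a = \frac{k-1+s}{2k-2+s} \geq \frac{1}{2}, \qquad a' = \frac{k}{2k+s} \geq \frac{k}{3s}, \qquad \gamma = \sqrt{aa'},$$
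and let $R = \sqrt{a}\, P_k + \sqrt{a'}\, P_{k-1}$. By the recurrence, $(t - \gamma) R(t)$ is a nonnegative combination of $P_{k+1}$ and, if $k \geq 2$, of $P_{k-2}$. Also $\gamma \geq \sqrt{k/(6s)}$, so $\gamma - \alpha \geq \frac{1}{5} \sqrt{k/s}$.

Let $M = (R(T_{ij}))_{i,j}$. This matrix is positive semidefinite, with diagonal entries $R(1) > 0$. Its columns are the values at $w_1, \ldots, w_n$ of polynomials of degree at most $k$ on $\bb{R}^s$, so its rank is at most $\binom{s+k}{k}$. Write $\circ$ for the entrywise product. By the Schur product theorem and the choice of $R$,
$$(G - \alpha J) \circ M \succeq (T - \alpha J) \circ M \succeq (\gamma - \alpha) M.$$
Multiply by $M$ and take traces. Since $G_{ij} - \alpha \leq 0$ for $i \neq j$, we get
$$n \kappa R(1)^2 \geq \sum_{i,j} (G_{ij} - \alpha) M_{ij}^2 \geq (\gamma - \alpha) \tr(M^2) \geq (\gamma - \alpha) \frac{n^2 R(1)^2}{\operatorname{rank} M}.$$
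The last step is the Cauchy--Schwarz inequality for the eigenvalues of $M$. The proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}}
Let $C_0$ be as in Proposition \ref{Reduction}, and put $c = 1/(200 C_0)$. For $0 < \eps \leq c$, let $N(\eps)$ be the number of $x \in \bb{P}^1(K)$ with $\h_f(x) \leq \eps \hen(f)$. It is finite by Northcott's theorem. By Proposition \ref{Reduction}, one of the following holds:
\begin{enumerate}
\item[(a)] $N(\eps) < 16 \Lambda_{\eps}/\eps$;
\item[(b)] there is a dominated $(s, C_0 \eps, C_0 \min\{\Lambda_{\eps}, s\})$-code of size at least $N(\eps)/C_0$.
\end{enumerate}
We will only use values $\eps \geq c/s$, for which $\Lambda_{\eps} \ll \Lambda$.

\begin{proof}[Proof of Theorem \ref{Main1}]
Take $\eps = c s^{-1 + 1/q}$. In case (a) we have $N(\eps) \ll s \Lambda$. In case (b), Proposition \ref{Code1} gives
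$$N(\eps) \leq C_0 s (4 C_0 \Lambda_{\eps})^{q/(q-1)} \ll s \Lambda^{q/(q-1)}.$$
The implied constant is independent of $q$ because $q/(q-1) \leq 3/2$. This proves \eqref{eq: Main1b}, and the case $q = 3$ is \eqref{eq: Main1a}. For \eqref{eq: Main1c}, let $q$ be the least odd integer with $q \geq 1 + \log \Lambda$. Then $3 \leq q \leq 3 + \log \Lambda$ and $\Lambda^{1/(q-1)} \leq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $\eps = c \sqrt{k/s}$. Applying Proposition \ref{Code2} in case (b), we get in both cases
$$N(\eps) \ll \sqrt{s/k} \left( \Lambda_{\eps} + \min\{\Lambda_{\eps}, s\} \binom{s+k}{k} \right).$$
This implies \eqref{eq: Main2a}. For $k = s$ we have $\eps = c$ and $\Lambda_{\eps} \ll d$. Hence $N(c) \ll d + s 4^s \ll d + 5^s$, which is \eqref{eq: Main2b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Preperiodic points have canonical height $0$, so the first assertion follows from \eqref{eq: Main1c} and \eqref{eq: Main2b}. Suppose that $x \in \bb{P}^1(K)$ is not preperiodic, and let $n = \lfloor C s \Lambda \rfloor$ with $C$ as in \eqref{eq: Main1c}. The $n+1$ points $x, f(x), \ldots, f^n(x)$ are distinct, and the last one has the largest height. So \eqref{eq: Main1c} forces
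$$d^n \h_f(x) > \frac{c}{s} \hen(f).$$
Since $d^{\Lambda} = (ds)^d$, we have $d^n \leq (ds)^{Cds}$. The second assertion follows after enlarging $C$.
\end{proof}

\end{document}
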